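\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The sharp Liouville theorem for positive solutions\\ of parabolic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive ancient solution of the heat equation is constant unless it grows exponentially in space. We determine the corresponding threshold for uniformly parabolic equations, in divergence or non-divergence form, with coefficients measurable in time and space. For ellipticity constants $\lambda<\Lambda$ it is $\exp(|x|^\gamma)$, with $\gamma=1-\sqrt{1-\lambda/\Lambda}$ in every dimension. Growth $\exp(o(|x|^\gamma))$ at a single time forces the solution to be constant, and growth $\exp(O(|x|^\gamma))$ does not. The main step is a same-time estimate on the logarithm of a solution, which replaces Hamilton's gradient bound. It also yields a Harnack inequality of Wang's type with any power $p>1$, with no continuity of the coefficients.
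\end{abstract}

\section{Introduction}

\subsection*{Positive ancient solutions}

A positive harmonic function on $\R^n$ is constant. The parabolic version of this statement is false: the function $e^{x+t}$ solves the heat equation for all times. Hirschman~\cite{Hirschman} showed that exponential growth is the only obstruction. If $u\ge0$ solves the heat equation for $t\le0$, and
\begin{equation}\label{e:hirschman}
u(0,x)\le e^{o(|x|)}\quad\hbox{as }|x|\to+\infty,
\end{equation}
then $u$ is constant. Nothing is assumed about $u$ at negative times. A survey of parabolic Harnack inequalities and of their Liouville-type consequences can be found in~\cite{DMV}.

Two methods lead to results of this kind. The first writes $u$ as a superposition of solutions with separated variables, as in the work of Widder~\cite{Widder}, Kor\'anyi and Taylor~\cite{KT}, Pinchover~\cite{Pinchover}, and Lin and Zhang~\cite{LZ}. In this way, Mosconi~\cite{Mosconi} extended Hirschman's theorem to manifolds with non-negative Ricci curvature. The second uses gradient bounds for $\log u$. Hamilton~\cite{Hamilton} proved that
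\begin{equation}\label{e:hamilton}
t\,|\nabla\log u|^2\le\log\frac Mu
\end{equation}
for solutions $0<u\le M$ on a compact manifold with non-negative Ricci curvature. Souplet and Zhang~\cite{SZ} found a local version of \eqref{e:hamilton}, and deduced the Liouville property for positive solutions of size $e^{o(|x|+\sqrt{|t|})}$. The first method needs an equation that is invariant under time translations. The second needs to differentiate the equation.

\subsection*{Equations with measurable coefficients}

Neither method applies to the equations of the De Giorgi--Nash--Moser and Krylov--Safonov theories,
\begin{equation}\label{e:div}
u_t=\nabla\cdot\big(a(t,x)\nabla u\big)
\end{equation}
and
\begin{equation}\label{e:nondiv}
u_t=\tr\big(a(t,x)D^2u\big).
\end{equation}
Here, the matrix $a$ is only measurable and, for some $0<\lambda<\Lambda$, satisfies
\begin{equation}\label{e:ell}
a\xi\cdot\xi\ge\lambda|\xi|^2,\qquad a\xi\cdot\xi\ge\Lambda^{-1}|a\xi|^2,\qquad\hbox{for all }\xi\in\R^n.
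\end{equation}
We do not require $a$ to be symmetric. When it is, \eqref{e:ell} means that $\lambda I\le a\le\Lambda I$.

Solutions of \eqref{e:div} are weak solutions, always identified with their continuous representatives. By a solution of \eqref{e:nondiv} we mean any continuous function that satisfies
\[
\cM^-(D^2u)\le u_t\le\cM^+(D^2u)
\]
in the viscosity sense. The Pucci operators $\cM^-(X)$ and $\cM^+(X)$ are the infimum and the supremum of $\tr(aX)$ over symmetric matrices with $\lambda I\le a\le\Lambda I$. This class contains the classical and the strong solutions of \eqref{e:nondiv}. It also contains the solutions of uniformly parabolic equations $u_t=F(t,x,D^2u)$ with $F(t,x,0)=0$. In what follows, a \emph{solution} is a solution of either \eqref{e:div} or \eqref{e:nondiv}.

The Harnack inequality and the H\"older estimates show that a non-negative ancient solution is constant if it is bounded at one time, or grows there like a small power of $|x|$. Earlier Liouville theorems for \eqref{e:nondiv}, under a Cordes condition, are due to Glagoleva~\cite{Glagoleva}. These results are far from \eqref{e:hirschman}. As far as we know, it has been open whether Hirschman's theorem holds for \eqref{e:div} and \eqref{e:nondiv}, and, if it does not, which growth condition takes its place.

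\subsection*{The main results}

We answer both questions. Let us set
\begin{equation}\label{e:exponents}
\gamma=1-\sqrt{1-\frac\lambda\Lambda},\qquad\sigma=\frac{\gamma}{2-\gamma}.
\end{equation}
Both numbers lie in $(0,1)$, and tend to $1$ as $\Lambda/\lambda\to1$.

\begin{theorem}\label{t:liouville}
(i) Let $u\ge0$ be a solution in $(-\infty,0]\times\R^n$ such that
\[
\liminf_{R\to+\infty}\ R^{-\gamma}\log\Big(1+\max_{|x|\le R}u(0,x)\Big)=0.
\]
Then $u$ is constant.

(ii) Let $u\ge0$ be a solution in $\R\times\R^n$ such that
\[
\liminf_{t\to+\infty}\ t^{-\sigma}\log\big(1+u(t,0)\big)=0.
\]
Then $u$ is constant.
\end{theorem}

Neither condition can be relaxed, even at the critical exponent.

\begin{theorem}\label{t:example}
Let $n\ge1$ and $0<\lambda<\Lambda$. For each of the equations \eqref{e:div} and \eqref{e:nondiv}, there exist a scalar coefficient $a(t,x)\in[\lambda,\Lambda]$, smooth for $t\le0$ and equal to $\lambda$ for $t>0$, and a positive solution $u$ in $\R\times\R^n$ that is unbounded in $(-\infty,0]\times\R^n$, such that
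\[
\log u(0,x)\le C(1+|x|^\gamma),\qquad\log u(t,0)\le C(1+t^\sigma),
\]
for some $C>0$, all $x\in\R^n$ and all $t\ge0$.
\end{theorem}

Thus, Hirschman's theorem fails as soon as $\Lambda>\lambda$. The threshold that replaces it is the same for both forms of the equation and in all dimensions. In particular, it has nothing to do with the H\"older exponent of the solutions.

The value of $\gamma$ has a simple heuristic explanation. On large scales, $w=\log u$ behaves as if $\lambda|\nabla w|^2\le w_t\le\Lambda|\nabla w|^2$. Suppose that the diffusivity is $\Lambda$ in a corridor around the curve $x=(-t)^\kappa$, and $\lambda$ elsewhere. Traveling along the corridor from time $-h$ to the origin costs $\kappa^2h^{2\kappa-1}/(4\Lambda(2\kappa-1))$, while the straight path costs $h^{2\kappa-1}/(4\lambda)$. The two costs agree when $\kappa=1/(2-\gamma)$, and then $w$ is of size $|x|^\gamma$ on the curve. This mechanism is due to Cannarsa and Cardaliaguet~\cite{CC}, who obtained H\"older estimates for Hamilton--Jacobi equations from a reverse H\"older inequality along optimal paths, and used curves of this kind to rule out Lipschitz bounds. In our setting, the second order term is of the same type as the quadratic one and cannot be treated as a perturbation. We do not use optimal paths, and interpolate between two Gaussian bounds instead.

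\subsubsection*{A same-time estimate for the logarithm}

Theorem~\ref{t:liouville} follows from a local estimate that compares the values of a solution at one and the same time. We write $Q_{R,T}=(-T,0]\times B_R$, where $B_R$ is the ball of radius $R$ centered at the origin.

\begin{theorem}\label{t:same}
Let $u$ be a solution in $Q_{R,T}$ with $0<u\le M$, and set $L=1+\log(M/u(0,0))$. Then
\begin{equation}\label{e:same}
\log\frac{u(0,x)}{u(0,0)}\le C+CL\left(\frac{|x|}{R}+\frac{|x|}{\sqrt{LT}}\right)^{\gamma}\quad\hbox{for all }x\in B_R,
\end{equation}
where $C$ depends only on $n$, $\lambda$ and $\Lambda$. The exponent $\gamma$ cannot be increased.
\end{theorem}

With $1$ in place of $\gamma$, \eqref{e:same} would be an integrated form of the estimates of Hamilton and of Souplet and Zhang. The closest earlier result for variable coefficients that we know is due to Bouin, Henderson and Ryzhik~\cite{BHR}. For \eqref{e:nondiv} on the whole space, with H\"older continuous coefficients independent of time, they proved that $u(t,x)\le CM^{1-1/p}u(t,y)^{1/p}$ for all $p>1$ and bounded $|x-y|$. Their proof uses H\"older's inequality and Varadhan's asymptotics for the heat kernel, which are not available under \eqref{e:ell} alone.

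The estimate \eqref{e:same} has a consequence for transition kernels. Let $P_{t,x}$, with $t>0$ and $x\in\R^n$, be probability measures on $\R^n$ such that $(t,x)\mapsto P_{t,x}(E)$ is a solution for every Borel set $E$. The basic example is $P_{t,x}(dz)=\Gamma(t,x;0,z)\,dz$, where $\Gamma$ is a fundamental solution.

\begin{corollary}\label{c:wang}
For all $p>1$, $t>0$, $x,y\in\R^n$ and all Borel functions $f\ge0$,
\begin{equation}\label{e:wang}
\int f\,dP_{t,x}\le\exp\left\{C+C\Big(\frac{p}{p-1}\Big)^{1/\sigma}\frac{|x-y|^2}{t}\right\}\left(\int f^p\,dP_{t,y}\right)^{1/p},
\end{equation}
where $C$ depends only on $n$, $\lambda$ and $\Lambda$. The exponent $1/\sigma$ cannot be decreased.
\end{corollary}

Inequalities of this form were introduced by Wang~\cite{Wang97} under a curvature condition. For variable diffusion matrices, he proved them in~\cite{Wang11} under a Lipschitz-type assumption, and for $p$ above a threshold that depends on the oscillation of the matrix. Corollary~\ref{c:wang} needs no regularity and no threshold. On the other hand, Wang's constants are independent of the dimension, and ours are not.

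Section~\ref{s:same} contains the proof of \eqref{e:same}. In Section~\ref{s:liouville}, we deduce Theorem~\ref{t:liouville} and \eqref{e:wang} from it. Theorem~\ref{t:example} and the optimality of the exponents are proved in Section~\ref{s:optimal}, except for one explicit computation, which is carried out in Section~\ref{s:sub}.

Throughout, $C$ and $c$ are positive constants that may change from line to line. Unless we say otherwise, they depend only on $n$, $\lambda$ and $\Lambda$. We set
\[
\kappa=\frac1{2-\gamma},\qquad\theta=\frac\lambda\gamma.
\]
As $\gamma(2-\gamma)=\lambda/\Lambda$, we have
\begin{equation}\label{e:identities}
\frac\Lambda\theta=\kappa\in\Big(\frac12,1\Big),\qquad\sigma=\kappa\gamma=2\kappa-1,\qquad1-\kappa=\kappa(1-\gamma),\qquad\frac{\kappa^2}{\sigma}=\frac\Lambda\lambda.
\end{equation}

\section{A same-time estimate for positive solutions}\label{s:same}

We use three classical facts. They can be found in~\cite{Moser,AS} for \eqref{e:div}, and in~\cite{KS,IS} for \eqref{e:nondiv}. First, a non-negative solution in $(t_0-r^2,t_0+r^2]\times B_{2r}(x_0)$ satisfies the Harnack inequality
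\begin{equation}\label{e:harnack}
\sup_{B_r(x_0)}u(t_0,\cdot)\le C\inf_{B_r(x_0)}u(t_0+r^2,\cdot).
\end{equation}
Second, solutions obey a scale invariant interior H\"older estimate, so that a bounded solution in $(-\infty,0]\times\R^n$ is constant. Third, solutions of \eqref{e:div} satisfy
\begin{equation}\label{e:meanvalue}
u(t_0,x_0)^2\le\frac{C}{r^{n+2}}\int_{t_0-r^2}^{t_0}\int_{B_r(x_0)}u^2\,dx\,dt.
\end{equation}
The computations with weak solutions below are justified in the usual way by Steklov averages.

We bound $w=\log u$ at time $-h$ by a parabola in two ways. The first bound comes from the value $u(0,0)$, and involves $\lambda$. The second comes from an earlier time, and involves $\Lambda$. A convex combination of the two gives a contraction from one time scale to the next. The constants in front of $|y|^2$ determine the exponent $\gamma$, so they have to be asymptotically exact.

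\subsection{A bound from the future}

The first lemma is a form of the Li--Yau inequality~\cite{LY}. For \eqref{e:div}, its proof uses a moving version of Nash's logarithmic moment~\cite{Nash}.

\begin{lemma}\label{l:future}
Let $u$ be a positive solution in $Q_{R,T}$, and let $0<h\le\min(T/2,R^2/16)$ and $0<\eps\le1/10$. Then
\begin{equation}\label{e:future}
w(-h,y)\le w(0,0)+(1+6\eps)\frac{|y|^2}{4\lambda h}+\frac{C}{\eps^2}\quad\hbox{for }|y|\le R/2.
\end{equation}
\end{lemma}

\begin{proof}
Set $r=\sqrt{\eps h}$, $t_1=-h+r^2$ and $t_2=-r^2$. Let $\xi(t)$ move with the constant velocity $V=-y/(t_2-t_1)$ from $\xi(t_1)=y$ to $\xi(t_2)=0$. The balls $B_{2r}(\xi(t))$ stay in $B_R$. By \eqref{e:harnack},
\begin{equation}\label{e:ends}
w(-h,y)\le\inf_{B_r(y)}w(t_1,\cdot)+C,\qquad\sup_{B_r}w(t_2,\cdot)\le w(0,0)+C.
\end{equation}
We claim that, if $C_0$ is large enough,
\begin{equation}\label{e:transport}
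\inf_{B_r(y)}w(t_1,\cdot)\le\sup_{B_r}w(t_2,\cdot)+\mu(t_2-t_1),\qquad\mu=\frac{1+\eps}{1-\eps}\,\frac{|V|^2}{4\lambda}+\frac{C_0}{\eps r^2}.
\end{equation}
Since $t_2-t_1=(1-2\eps)h$ and $1+\eps\le(1+6\eps)(1-\eps)(1-2\eps)$, the bound \eqref{e:future} follows from \eqref{e:ends} and \eqref{e:transport}.

Consider first \eqref{e:div}. Take $\eta_0\in C_c^\infty(B_r)$ with $\int\eta_0^2=1$ and $\int|\nabla\eta_0|^2\le C/r^2$, and set $\eta(t,x)=\eta_0(x-\xi(t))$. Testing the equation with $\eta^2/u$ gives
\[
\frac d{dt}\int\eta^2w\,dx=\int\big(\eta^2\,a\nabla w\cdot\nabla w-2\eta\,a\nabla w\cdot\nabla\eta+\eta^2\,V\cdot\nabla w\big)dx.
\]
By the second condition in \eqref{e:ell}, we have $2|\eta||a\nabla w||\nabla\eta|\le\eps\eta^2a\nabla w\cdot\nabla w+\Lambda|\nabla\eta|^2/\eps$. Hence
\[
\frac d{dt}\int\eta^2w\,dx\ge\int\eta^2\big((1-\eps)\lambda|\nabla w|^2-|V||\nabla w|\big)dx-\frac{C}{\eps r^2}\ge-\mu.
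\]
Integration from $t_1$ to $t_2$ gives \eqref{e:transport}.

For \eqref{e:nondiv}, we use a barrier. Let $z=x-\xi(t)$, $\eta=1-|z|^2/r^2$ and
\[
\psi=e^{-\mu(t-t_1)}\eta^{1/\eps},\qquad G=\frac{\nabla\psi}{\psi}=-\frac{2z}{\eps r^2\eta},\qquad\hbox{for }|z|<r.
\]
Then
\[
\frac{\psi_t}{\psi}=-\mu-V\cdot G,\qquad\frac{D^2\psi}{\psi}=(1-\eps)\,G\otimes G-\frac{2}{\eps r^2\eta}I.
\]
As $1/\eta=1+|z|^2/(r^2\eta)$, we have $2/(\eps r^2\eta)\le2/(\eps r^2)+|G|/r$. It follows that
\[
\frac{\cM^-(D^2\psi)-\psi_t}{\psi}\ge\mu+(1-\eps)\lambda|G|^2-\Big(|V|+\frac{n\Lambda}{r}\Big)|G|-\frac{2n\Lambda}{\eps r^2}
\ge\mu-\frac{(|V|+n\Lambda/r)^2}{4\lambda(1-\eps)}-\frac{2n\Lambda}{\eps r^2},
\]
which is non-negative if $C_0$ is large. The function $\psi$ vanishes when $|z|=r$, and $\psi\le1$ at $t=t_1$. The comparison principle gives $u\ge\psi\inf_{B_r(y)}u(t_1,\cdot)$ for $t_1\le t\le t_2$ and $|z|\le r$. At the point $(t_2,0)$, this implies \eqref{e:transport}.
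\end{proof}

\subsection{A bound from the past}

For the rest of Section~\ref{s:same}, $u$ is as in Theorem~\ref{t:same}, and is normalized so that $u(0,0)=1$. Thus, $w(0,0)=0$, $w\le L$ and $L\ge1$. We work on time scales below
\[
H_*=c_*\min\Big(T,\frac{R^2}{L}\Big),\qquad c_*=\min\Big(\frac1{64},\frac1{128\,\theta}\Big).
\]
On these scales the lateral boundary plays no role, because
\begin{equation}\label{e:lateral}
\frac{|x|^2}{4\theta H}\ge2L\quad\hbox{if $|x|\ge R/4$ and $0<H\le H_*$.}
\end{equation}
For $0<h\le H_*$, let $\varphi(h)$ be the smallest non-negative number such that
\begin{equation}\label{e:phi}
w(-h,y)\le\varphi(h)+\frac{|y|^2}{4\theta h}\quad\hbox{for }|y|\le R/2.
\end{equation}
Clearly, $0\le\varphi(h)\le L$. The next lemma propagates \eqref{e:phi} forward in time. For \eqref{e:div}, we use the weighted energy method of Aronson~\cite{Aronson} and Davies~\cite{Davies}.

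\begin{lemma}\label{l:past}
Let $0\le h<H\le H_*$ and $0<\eps\le1-h/H$. Then
\begin{equation}\label{e:past}
w(-h,y)\le\varphi(H)+\frac{(1+3\eps)|y|^2}{4\big(\theta H-\Lambda(H-h)\big)}+C\log\frac2\eps\quad\hbox{for }|y|\le R/2.
\end{equation}
\end{lemma}

\begin{proof}
Set $K=\varphi(H)$ and $\ell(t)=\theta H-\Lambda(t+H)$. Recall that $\theta>\Lambda$, and note that $(\theta-\Lambda)H\le\ell(t)\le\theta H$ for $-H\le t\le0$.

For \eqref{e:nondiv}, consider
\[
\Psi(t,x)=e^K\Big(\frac{\theta H}{\ell(t)}\Big)^{n/2}\exp\Big\{\frac{|x|^2}{4\ell(t)}\Big\}.
\]
This function is convex in $x$, and satisfies $\Psi_t=\Lambda\Delta\Psi=\cM^+(D^2\Psi)$. By \eqref{e:phi} and \eqref{e:lateral}, it lies above $u$ on the parabolic boundary of $Q_{R/2,H}$. Hence, $u\le\Psi$ in this cylinder, which implies \eqref{e:past}.

We turn to \eqref{e:div}. By \eqref{e:lateral}, it suffices to consider $|y|\le R/4$. Let
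\[
m(t)=\ell(t)-\frac\eps2(\theta-\Lambda)H,\qquad\psi(t,x)=\frac{|x|^2}{4m(t)}.
\]
Then $\ell/(1+\eps)\le m\le\ell$, and $\psi_t=\Lambda|\nabla\psi|^2$. Take $\zeta\in C_c^\infty(B_{R/2})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{3R/8}$ and $|\nabla\zeta|\le C/R$. We set
\[
\chi=\zeta e^{-\psi},\qquad E(t)=\int u^2\chi^2dx.
\]
Testing the equation with $u\chi^2$, and using the second condition in \eqref{e:ell}, we obtain
\[
\frac12E'\le\int u^2\big(\Lambda|\nabla\chi|^2+\chi\chi_t\big)dx=\Lambda\int u^2e^{-2\psi}\big(|\nabla\zeta|^2-2\zeta\nabla\zeta\cdot\nabla\psi\big)dx.
\]
On the support of $\nabla\zeta$, the last bracket is at most $C/H$, and $u^2\le e^{2L}\le e^\psi$ by \eqref{e:lateral}. Therefore,
\[
E'\le\frac CH\int_{\R^n}e^{-\psi}dx\le CH^{n/2-1}.
\]
At the initial time, \eqref{e:phi} gives
\[
E(-H)\le e^{2K}\int_{\R^n}\exp\Big\{-\frac{|x|^2}{2}\Big(\frac1{m(-H)}-\frac1{\theta H}\Big)\Big\}dx\le Ce^{2K}\Big(\frac H\eps\Big)^{n/2}.
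\]
As $K\ge0$, we conclude that $E(t)\le Ce^{2K}(H/\eps)^{n/2}$ for all $-H\le t\le0$.

We now apply \eqref{e:meanvalue} at the point $(-h,y)$ with $r=\sqrt{\eps H}$. Note that $r^2\le H-h$ and $r\le R/8$. In the corresponding cylinder, $\zeta=1$ and $\psi\le(|y|+r)^2/(4m(-h))$. Hence
\[
u(-h,y)^2\le\frac{Ce^{2K}}{\eps^n}\exp\Big\{\frac{(|y|+r)^2}{2m(-h)}\Big\}.
\]
Since $(|y|+r)^2\le(1+\eps)|y|^2+2H$ and $(1+\eps)^2\le1+3\eps$, the bound \eqref{e:past} follows.
\end{proof}

\subsection{Interpolation between the two bounds}

\begin{proposition}\label{p:decay}
For all $0<h\le H_*$, we have
\begin{equation}\label{e:decay}
\varphi(h)\le C+CL\Big(\frac h{H_*}\Big)^\sigma.
\end{equation}
\end{proposition}

\begin{proof}
We first show that there is $\delta_0\in(0,1/4]$, depending only on $\lambda/\Lambda$, such that
\begin{equation}\label{e:step}
\varphi(h)\le e^{-\sigma\delta+C\delta^2}\varphi\big((1+\delta)h\big)+C\delta^{-4}
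\end{equation}
whenever $0<\delta\le\delta_0$ and $H:=(1+\delta)h\le H_*$. Let us apply Lemmas~\ref{l:future} and~\ref{l:past} with $\eps=\delta^2$. By \eqref{e:identities}, we have $\theta H-\Lambda(H-h)=\theta h(1+(1-\kappa)\delta)$. Thus, for $|y|\le R/2$,
\begin{align}
w(-h,y)&\le A_1\frac{|y|^2}{4\theta h}+C\delta^{-4},&A_1&=\frac{1+6\delta^2}{\gamma},\label{e:first}\\
w(-h,y)&\le\varphi(H)+A_2\frac{|y|^2}{4\theta h}+C\delta^{-4},&A_2&=\frac{1+3\delta^2}{1+(1-\kappa)\delta}.\label{e:second}
\end{align}
If $\delta_0$ is small, then $A_2<1<A_1$, and there is $\tau\in(0,1)$ with $\tau A_1+(1-\tau)A_2=1$. Using \eqref{e:identities} again, we find
\[
\tau=\frac{1-A_2}{A_1-A_2}=\frac{\gamma(1-\kappa)}{1-\gamma}\,\delta+O(\delta^2)=\sigma\delta+O(\delta^2).
\]
Adding \eqref{e:first} and \eqref{e:second} with the weights $\tau$ and $1-\tau$ gives $\varphi(h)\le(1-\tau)\varphi(H)+C\delta^{-4}$. This proves \eqref{e:step}.

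An iteration of \eqref{e:step} with a fixed $\delta$ would lose a little in the exponent, so we let the steps shrink. Set
\[
\delta_j=\delta_0j^{-2/3},\qquad h_0=h,\qquad h_j=(1+\delta_j)h_{j-1},\qquad j\ge1.
\]
Then $h_j\ge h\exp(cj^{1/3})$. Moreover, as $\sum\delta_j^2<+\infty$ and $e^{-\delta}\le(1+\delta)^{-1}$, we have
\[
\prod_{i=1}^je^{-\sigma\delta_i+C\delta_i^2}\le C\Big(\frac h{h_j}\Big)^\sigma.
\]
Let $N\ge0$ be the last index with $h_N\le H_*$, so that $h_N\ge H_*/2$. Applying \eqref{e:step} $N$ times, we get
\[
\varphi(h)\le C\Big(\frac h{h_N}\Big)^\sigma\varphi(h_N)+C\sum_{j\ge1}j^{8/3}e^{-c(j-1)^{1/3}}.
\]
The series converges and $\varphi(h_N)\le L$, which gives \eqref{e:decay}.
\end{proof}

The same computation with an arbitrary $\theta>\Lambda$ leads to the exponent $\lambda(\theta-\Lambda)/(\theta(\theta-\lambda))$ in \eqref{e:decay}. Our choice $\theta=\lambda/\gamma$ maximizes it.

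\begin{proof}[Proof of \eqref{e:same}]
Fix $x\in B_R$ with $x\neq0$, and let $\rho=|x|^2/(LH_*)$. We show that
\begin{equation}\label{e:rho}
w(0,x)\le C+CL\rho^{\gamma/2}.
\end{equation}
This is enough, as $\rho\le C(|x|^2/R^2+|x|^2/(LT))$. If $\rho\ge1$, then \eqref{e:rho} holds because $w\le L$. If $\rho<1$, then $|x|\le R/2$. Lemma~\ref{l:past} with $h=0$ and $\eps=1$, together with Proposition~\ref{p:decay}, gives
\[
w(0,x)\le C+CL\Big(\frac H{H_*}\Big)^\sigma+C\frac{|x|^2}{H}\quad\hbox{for all }0<H\le H_*.
\]
We take $H=H_*\rho^{1/(1+\sigma)}$. Since $\sigma/(1+\sigma)=\gamma/2$, this yields \eqref{e:rho}.
\end{proof}

\section{The Liouville theorem and the Harnack inequality with power}\label{s:liouville}

\begin{proof}[Proof of Theorem~\ref{t:liouville}]
Adding $1$ to $u$, we may assume that $u\ge1$.

(i) The Harnack inequality \eqref{e:harnack}, with $t_0=t$, $x_0=x$ and $r^2=-t$, shows that
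\begin{equation}\label{e:monotone}
u(t,x)\le Cu(0,x)\quad\hbox{for all $t\le0$ and $x\in\R^n$.}
\end{equation}
Hence, we may apply \eqref{e:same} in $Q_{R,R^2}$ with $M=C\max_{|x|\le R}u(0,x)$. For every $x\in B_R$, we obtain
\[
\log u(0,x)\le\log u(0,0)+C+C|x|^\gamma R^{-\gamma}\Big(1+\log\max_{|y|\le R}u(0,y)\Big).
\]
By assumption, the last term tends to zero along a sequence $R\to+\infty$. Thus, $u(0,x)\le Cu(0,0)$ for all $x$. In view of \eqref{e:monotone}, the solution is bounded in $(-\infty,0]\times\R^n$, so it is constant.

(ii) Fix $t_0\in\R$, and take $t_j\to+\infty$ with $\log u(t_j,0)=o(t_j^\sigma)$. Lemma~\ref{l:future}, after a translation in time, gives
\[
\log u(t_0,y)\le\log u(t_j,0)+C+\frac{C|y|^2}{t_j-t_0}\quad\hbox{for all }y\in\R^n.
\]
Given $\beta>0$, set $R_j=\beta t_j^\kappa$. By \eqref{e:identities}, we have $R_j^\gamma=\beta^\gamma t_j^\sigma$ and $R_j^2/t_j=\beta^2t_j^\sigma$. Therefore,
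\[
\limsup_{j\to+\infty}\ R_j^{-\gamma}\log\max_{|y|\le R_j}u(t_0,y)\le C\beta^{2-\gamma}.
\]
As $\beta$ is arbitrary, part (i) shows that $u$ is constant for $t\le t_0$. Finally, $t_0$ is also arbitrary.
\end{proof}

\begin{proof}[Proof of \eqref{e:wang}]
Let $0<u\le M$ be a solution in $(0,t]\times\R^n$. Set $r=|x-y|/\sqrt t$ and $L=1+\log(M/u(t,y))$. We apply \eqref{e:same} at the point $(t,y)$ and let $R\to+\infty$. By Young's inequality, for any $\beta\in(0,1)$,
\[
\log\frac{u(t,x)}{u(t,y)}\le C+CL^{1-\gamma/2}r^\gamma\le C+\beta L+C\beta^{-1/\sigma}r^2.
\]
In other words,
\begin{equation}\label{e:power}
u(t,x)\le KM^\beta u(t,y)^{1-\beta},\qquad K=\exp\big(C+C\beta^{-1/\sigma}r^2\big).
\end{equation}
Given a Borel set $E$, we use \eqref{e:power} for $u(t,x)=P_{t,x}(E)+\eta$, and let $\eta\downarrow0$. This gives
\[
P_{t,x}(E)\le KP_{t,y}(E)^{1-\beta}.
\]
In particular, $P_{t,x}$ has a density $Z$ with respect to $P_{t,y}$. For $E=\{Z>s\}$, we have $sP_{t,y}(E)\le P_{t,x}(E)$, and so $P_{t,y}(Z>s)\le(K/s)^{1/\beta}$. Let $q=p/(p-1)$ and $\beta=1/(2q)$. Then
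\[
\int Z^qdP_{t,y}\le K^q+\int_K^\infty qs^{q-1}\Big(\frac Ks\Big)^{2q}ds=2K^q.
\]
Now, \eqref{e:wang} is H\"older's inequality for $\int fZ\,dP_{t,y}$.
\end{proof}

\section{The optimality of the exponents}\label{s:optimal}

It suffices to construct the examples for $n=1$. In higher dimensions, we let the solution and the coefficient depend only on $t$ and $x_1$.

\subsection{A solution between two heat equations}

Rather than prescribe the corridor in which the diffusivity is large, we let the solution choose it. The diffusivity will be $\Lambda$ where the solution is below a given sub-solution, and $\lambda$ where it is well above it. All barriers are then barriers for equations with constant coefficients, and the two forms of the equation can be treated together.

\begin{lemma}\label{l:sandwich}
Let $v$ be a smooth function on $(-\infty,0]\times\R$ with $v_t\le\Lambda v_{xx}$. Let $\mathcal W$ be a non-empty family of smooth functions on the same set, each of which satisfies $W\ge v$ and $W_t\ge\lambda W_{xx}$. For each of the equations \eqref{e:div} and \eqref{e:nondiv}, there exist a smooth coefficient $a(t,x)\in[\lambda,\Lambda]$ and a smooth solution $u$ in $(-\infty,0]\times\R$ such that
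\begin{equation}\label{e:sandwich}
v\le u\le W+1\quad\hbox{for all }W\in\mathcal W.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $A:\R\to[\lambda,\Lambda]$ that equals $\Lambda$ on $(-\infty,0]$ and $\lambda$ on $[1,+\infty)$. Let $D_k=(-k,0]\times(-k,k)$. Given $z\in C(\overline D_k)$, let $Sz$ solve the linear equation in $D_k$ with the continuous coefficient $a=A(z-v)$, and with $Sz=v$ on the parabolic boundary. We take the weak solution for \eqref{e:div}, and the strong solution for \eqref{e:nondiv}; see~\cite{LSU,Lieberman} for the linear theory used here.

By the maximum principle and the H\"older estimates up to the boundary, which do not involve the modulus of continuity of $a$, the range of $S$ is relatively compact in $C(\overline D_k)$. The map $S$ is also continuous. Indeed, if $z_j\to z$ uniformly, then so do the coefficients, and the energy estimate for \eqref{e:div}, or the $W^{1,2}_p$ estimate for \eqref{e:nondiv}, shows that every limit point of $Sz_j$ equals $Sz$. Schauder's theorem gives a fixed point $u_k$ of $S$.

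In the relatively open set $\{u_k<v\}$, the function $u_k$ solves the heat equation with diffusivity $\Lambda$, of which $v$ is a sub-solution. This set does not meet the parabolic boundary of $D_k$, so it is empty by the maximum principle. Similarly, in the set $\{u_k>W+1\}$ we have $u_k-v>1$. There, $u_k$ solves the heat equation with diffusivity $\lambda$, of which $W+1$ is a super-solution, and this set is empty as well.

Thus, $u_k$ satisfies \eqref{e:sandwich} in $D_k$, and is locally bounded, uniformly in $k$. The interior H\"older estimates bound $u_k$, and hence $A(u_k-v)$, in a local H\"older norm, up to $t=0$. A bootstrap with the Schauder estimates then bounds all derivatives locally. Along a subsequence, $u_k$ converges to a smooth solution $u$ with the coefficient $a=A(u-v)$, and $u$ satisfies \eqref{e:sandwich}.
\end{proof}

\subsection{The proof of Theorem~\ref{t:example}}

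The barriers are provided by the following proposition, which is proved in Section~\ref{s:sub}.

\begin{proposition}\label{p:sub}
There exist a constant $C_1$ and a smooth, positive, unbounded function $v$ on $(-\infty,0]\times\R$ such that $v_t\le\Lambda v_{xx}$ and, for every $z\in\R$,
\begin{equation}\label{e:Wz}
v(t,x)\le W_z(t,x):=\frac1{\sqrt{1-t}}\exp\Big\{C_1(1+|z|^\gamma)+\frac{(x-z)^2}{4\lambda(1-t)}\Big\}.
\end{equation}
\end{proposition}

Each $W_z$ solves $W_t=\lambda W_{xx}$. We apply Lemma~\ref{l:sandwich} to $v$ and the family $\{W_z\}$. The resulting solution $u$ is positive and unbounded, because $u\ge v$. Choosing $z=x$ in the upper bound, we get
\begin{equation}\label{e:growth}
u(0,x)\le1+W_x(0,x)\le Ce^{C|x|^\gamma}.
\end{equation}
For $t>0$, we set $a=\lambda$ and continue $u$ by convolution with the heat kernel. Young's inequality gives $C|z|^\gamma\le z^2/(8\lambda t)+C't^\sigma$, so that
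\[
u(t,0)=\frac1{\sqrt{4\pi\lambda t}}\int_\R e^{-z^2/(4\lambda t)}u(0,z)\,dz\le Ce^{C't^\sigma}.
\]
This proves Theorem~\ref{t:example}.\hfill$\Box$

\subsection{The exponents in Theorem~\ref{t:same} and Corollary~\ref{c:wang}}

Let $u$ be the solution that we have just constructed. If \eqref{e:same} held with an exponent $\gamma'>\gamma$, then the proof of Theorem~\ref{t:liouville}(i) would apply with $\gamma'$ in place of $\gamma$. By \eqref{e:growth}, $u$ would be constant for $t\le0$, which is false. This completes the proof of Theorem~\ref{t:same}.

Next, suppose that \eqref{e:wang} holds with an exponent $\nu<1/\sigma$ in place of $1/\sigma$. For $T\ge1$, let $P^T_x$ be the transition kernel of the equation for $u$, from time $-T$ to time $0$. It obeys the Gaussian bound
\begin{equation}\label{e:tail}
\int e^{c|z-x|^2/T}P^T_x(dz)\le C.
\end{equation}
By \eqref{e:monotone} and \eqref{e:growth}, we have $u(t,z)\le Ce^{C|z|^\gamma}$ for all $t\le0$. Hence, $f=u(-T,\cdot)$ satisfies
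\begin{equation}\label{e:represent}
u(0,x)=\int f\,dP_x^T.
\end{equation}
For \eqref{e:div}, both \eqref{e:tail} and \eqref{e:represent} are in~\cite{Aronson}. For \eqref{e:nondiv}, they follow from the exponential martingale inequality and It\^o's formula, as the coefficient is smooth and bounded.

Let $p=1+T^{-\sigma}$, and let $N$ be a large constant. If $|z|\le NT^\kappa$, then $f(z)^{p-1}\le C_N$, since $\kappa\gamma=\sigma$. If $|z|\ge NT^\kappa$, then $f(z)^p\le Ce^{2C|z|^\gamma}\le Ce^{c|z|^2/T}$, since $\kappa(2-\gamma)=1$ and $N$ is large. By \eqref{e:tail} and \eqref{e:represent}, the integral $\int f^pdP^T_0$ is bounded uniformly in $T$. Our assumption now gives
\[
u(0,x)\le C\exp\big(CT^{\nu\sigma-1}|x|^2\big),
\]
with $C$ independent of $T$ and $x$. Letting $T\to+\infty$, we see that $u(0,\cdot)$ is bounded. By \eqref{e:monotone}, so is $u$ for $t\le0$. This contradiction completes the proof of Corollary~\ref{c:wang}.

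\section{The proof of Proposition~\ref{p:sub}}\label{s:sub}

The sub-solution is a Gaussian that moves along a curve close to $x=(-t)^\kappa$. On that curve, the two costs described in the introduction agree exactly, which leaves no room for the errors caused by diffusion. We make room by a lower order shift of the curve.

We use the variables
\[
h=1-t\ge1,\qquad s=h^{\sigma/2}=h^{\kappa-1/2},
\]
and primes denote derivatives in $h$. Let $B>0$ be a constant to be chosen. In this section, $C$ is independent of $B$, while $C_B$ and the constants in $O_B(\cdot)$ may depend on it.

\subsection*{The sub-solution}

Let us define
\[
X(h)=(s-B)\sqrt h,\qquad p(h)=\frac{X'(h)}{2\Lambda}=\frac{\kappa s-B/2}{2\Lambda\sqrt h},\qquad b(h)=\frac{s}{\lambda h},
\]
and look for $v$ in the form
\[
\log v(t,x)=g(h)+p(h)y-\frac{b(h)}{2}y^2,\qquad y=x-X(h).
\]
Using $X'=2\Lambda p$, and then $b'<0$, we compute
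\[
\frac{\Lambda v_{xx}-v_t}{v}=g'-\Lambda p^2-\Lambda b+p'y+\Big(\Lambda b^2-\frac{b'}2\Big)y^2\ge g'-\Lambda p^2-\Lambda b-\frac{(p')^2}{4\Lambda b^2}.
\]
Thus, $v_t\le\Lambda v_{xx}$ if we choose $g$ as the solution of
\[
g'=\Lambda p^2+\Lambda b+\frac{(p')^2}{4\Lambda b^2},\qquad g(1)=0.
\]
As $|p'|\le C_Bsh^{-3/2}$, we have
\[
g'=\frac{\kappa^2s^2-\kappa Bs}{4\Lambda h}+\frac{\Lambda s}{\lambda h}+O_B\Big(\frac1h\Big).
\]
The functions $s^2/h$ and $s/h$ are the derivatives of $s^2/\sigma$ and $2s/\sigma$. Since $\kappa^2/\sigma=\Lambda/\lambda$, it follows that
\begin{equation}\label{e:g}
g=\frac{s^2}{4\lambda}-\frac{Bs}{2\lambda\kappa}+\frac{2\Lambda}{\lambda\sigma}s+O_B(1+\log h).
\end{equation}
In particular, $v(t,X(h))=e^{g(h)}\to+\infty$ as $h\to+\infty$, so $v$ is unbounded.

\subsection*{The comparison with $W_z$}

To prove \eqref{e:Wz}, we have to show that
\begin{equation}\label{e:F}
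F:=g+py-\frac b2y^2+\frac12\log h-\frac{(x-z)^2}{4\lambda h}\le C_B(1+|z|^\gamma)
\end{equation}
for all $h\ge1$ and $x,z\in\R$.

Suppose first that $h^\kappa\le|z|$. We drop the last term in $F$ and maximize in $y$. By \eqref{e:g},
\[
F\le g+\frac{p^2}{2b}+\frac12\log h\le C_Bs^2=C_Bh^{\kappa\gamma}\le C_B|z|^\gamma.
\]

Suppose now that $|z|\le h^\kappa$. We bound the parabola from below by its tangent at $x-z=h^\kappa$. With $\bar p=s/(2\lambda\sqrt h)$, this gives
\[
\frac{(x-z)^2}{4\lambda h}\ge\bar p\,(x-z)-\frac{s^2}{4\lambda}=\bar p\,y+\frac{s^2}{4\lambda}-\frac{Bs}{2\lambda}-\bar p\,z.
\]
We insert this into $F$ and maximize in $y$:
\[
F\le g-\frac{s^2}{4\lambda}+\frac{Bs}{2\lambda}+\frac{(p-\bar p)^2}{2b}+\frac12\log h+\bar p\,|z|.
\]
Here, $(p-\bar p)^2/(2b)\le C(s^2+B^2)/s\le Cs+C_B$. The terms of order $s^2$ cancel by \eqref{e:g}, and $1/\kappa-1=1-\gamma$. Hence
\[
F\le-\frac{(1-\gamma)B}{2\lambda}s+Cs+C_B(1+\log h)+\bar p\,|z|.
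\]
We now fix $B$ so large that the sum of the first two terms is at most $-s$. As $s$ is a positive power of $h$, this also absorbs the logarithm, and $F\le C_B+\bar p\,|z|$. Finally, $|z|^{1-\gamma}\le h^{\kappa(1-\gamma)}=h^{1-\kappa}$, so that
\[
\bar p\,|z|=\frac{h^{\kappa-1}|z|}{2\lambda}\le\frac{|z|^\gamma}{2\lambda}.
\]
This proves \eqref{e:F}, and with it Proposition~\ref{p:sub}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Aronson} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 22 (1968), 607--694.

\bibitem{AS} D.~G. Aronson and J.~Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.

\bibitem{BHR} E.~Bouin, C.~Henderson and L.~Ryzhik, The Bramson logarithmic delay in the cane toads equations, \emph{Quart. Appl. Math.} 75 (2017), 599--634.

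\bibitem{CC} P.~Cannarsa and P.~Cardaliaguet, H\"older estimates in space-time for viscosity solutions of Hamilton--Jacobi equations, \emph{Comm. Pure Appl. Math.} 63 (2010), 590--629.

\bibitem{Davies} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{DMV} F.~G. D\"uzg\"un, S.~Mosconi and V.~Vespri, Harnack and pointwise estimates for degenerate or singular parabolic equations, arXiv:1901.10594.

\bibitem{Glagoleva} R.~Ya. Glagoleva, Liouville theorems for the solution of a second-order linear parabolic equation with discontinuous coefficients, \emph{Math. Notes} 5 (1969), 359--363.

\bibitem{Hamilton} R.~S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993), 113--126.

\bibitem{Hirschman} I.~I. Hirschman, Jr., A note on the heat equation, \emph{Duke Math. J.} 19 (1952), 487--492.

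\bibitem{IS} C.~Imbert and L.~Silvestre, An introduction to fully nonlinear parabolic equations, in \emph{An Introduction to the K\"ahler--Ricci Flow}, Lecture Notes in Math. 2086, Springer, 2013, 7--88.

\bibitem{KT} A.~Kor\'anyi and J.~C. Taylor, Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces, \emph{Proc. Amer. Math. Soc.} 94 (1985), 273--278.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LY} P.~Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{Lieberman} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

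\bibitem{LZ} F.~Lin and Q.~S. Zhang, On ancient solutions of the heat equation, \emph{Comm. Pure Appl. Math.} 72 (2019), 2006--2028.

\bibitem{Mosconi} S.~Mosconi, Liouville theorems for ancient caloric functions via optimal growth conditions, \emph{Proc. Amer. Math. Soc.} 149 (2021), 897--906.

\bibitem{Moser} J.~Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{Nash} J.~Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Pinchover} Y.~Pinchover, Representation theorems for positive solutions of parabolic equations, \emph{Proc. Amer. Math. Soc.} 104 (1988), 507--515.

\bibitem{SZ} P.~Souplet and Q.~S. Zhang, Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds, \emph{Bull. London Math. Soc.} 38 (2006), 1045--1053.

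\bibitem{Wang97} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

\bibitem{Wang11} F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, \emph{Ann. Probab.} 39 (2011), 1449--1467.

\bibitem{Widder} D.~V. Widder, The role of the Appell transformation in the theory of heat conduction, \emph{Trans. Amer. Math. Soc.} 109 (1963), 121--134.

\end{thebibliography}

\end{document}
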